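\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\om{\omega}
\def\e{\varepsilon}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cM{\mathcal M}
\def\cN{\mathcal N}

\begin{document}

\title[Optimality regions for random words]{Optimality regions for random words and for the discrete Hammersley process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the optimality regions in the parametric alignment of two independent random words of length $n$, and in its independent analogue, the discrete Hammersley process with a gap penalty. Fern\'andez-Baca, Sepp\"al\"ainen and Slutzki conjectured that there are about $\sqrt n$ of them.

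We show that the expected number is of order $\sqrt n$ when the alphabet size is proportional to $n$. For every fixed alphabet we show that the number is at least of order $n^{1/3}$, and that the expected number of regions with gap penalty above $b$ is of order $n/b^2$ for $b$ between $n^{1/3}$ and nearly $\sqrt n$. The order of the total number for a fixed alphabet remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The alignment problem and its lattice form}
An alignment of two words $X_1\cdots X_n$ and $Y_1\cdots Y_n$ is a lattice path $\pi$ from $(0,0)$ to $(n,n)$ with steps in $\{e_1,e_2,e_1+e_2\}$. A diagonal step ending at $(i,j)$ pairs $X_i$ with $Y_j$, and is a match if the two letters agree. The other steps are gaps. Let $x(\pi)$ be the number of matches and $z(\pi)$ the number of $e_1$ steps. For a penalty $\beta\ge0$ define
\begin{equation}\label{eq:G}
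H_\beta(\pi)=x(\pi)-\beta z(\pi),\qquad G_n(\beta)=\max_\pi H_\beta(\pi).
\end{equation}

At $\beta=0$ this is the length of the longest common subsequence (LCS) \cite{CS}. If the match indicators are replaced by independent Bernoulli variables, $G_n(0)$ is the last passage time of the discrete Hammersley process. That model is exactly solvable. Its shape function was found in \cite{Sep}, and Ciech and Georgiou \cite{CG} obtained the order of its variance with invariant boundaries. We know of no such structure for $\beta>0$, in either model.

There is no canonical value of the penalty, so in applications one computes the optimal alignments for all values at once \cite{WEL,GBN}. The function $G_n$ is convex and piecewise linear. Its intervals of linearity are the \emph{optimality regions}, and we write $R_n$ for their number.

The usual score has two parameters: it subtracts $\alpha\ge0$ for each mismatch and $\beta'\ge0$ for each gap. A path has $n-x-z$ mismatches and $2z$ gaps, so this score equals $(1+\alpha)H_\beta-\alpha n$ with $\beta=(2\beta'-\alpha)/(1+\alpha)$. Negative values of $\beta$ contribute at most one more region, so nothing is lost by working with \eqref{eq:G}.

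\subsection{Worst case and typical case}
Gusfield, Balasubramanian and Naor \cite{GBN} proved that $R_n=O(n^{2/3})$ for all pairs of words. Fern\'andez-Baca, Sepp\"al\"ainen and Slutzki \cite{FSS} found the sharp constant for unbounded alphabets, and Vinzant \cite{Vin} showed that binary words already attain the order $n^{2/3}$. These extremal words are carefully designed.

For random words, experiments led to the conjecture in \cite{FSS} that $R_n$ is approximately $\sqrt n$ with high probability. Georgiou and Ortmann \cite{GO} studied the random problem, both for words and for the discrete Hammersley process, and proved upper bounds, in particular near the flat edge. We are not aware of an earlier polynomial lower bound in either random model, or of a regime in which the order $\sqrt n$ had been established. We prove one result of each kind. We do not settle the conjecture for a fixed alphabet; see Remark \ref{rem:open}.

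\subsection{Creating ties}
A new region begins when two optimal paths with different numbers of gaps are tied. We create ties by modifying the environment along an optimal path. Such arguments go back to van den Berg and Kesten \cite{vdBK}. Krishnan, Rassoul-Agha and Sepp\"al\"ainen \cite{KRS} used them to show that the first passage time constant, as a function of a shift of the weights, can have a dense set of corners.

There are two additional difficulties here. First, many ties may occur at the same penalty, so counting ties does not count regions. We therefore start from environments with no tie at the given penalty and create one whose position can be recovered afterwards. Second, changing a letter changes a whole column of the environment, and may help a distant competitor. We prevent this by first making the path attractive on both sides of the modification.

\subsection{Structure of the paper}
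Section \ref{sec:model} contains the results. Section \ref{sec:prelim} collects estimates on optimal paths for large penalties. Fixed alphabets are treated in Section \ref{sec:fixed} and large alphabets in Section \ref{sec:large}.

\subsection{Notation}
A diagonal step ending at $(i,j)$ \emph{uses the cell} $(i,j)$. This cell lies in column $i$, in row $j$ and on diagonal $j-i$. A path is \emph{optimal} if it attains $G_n(\beta)$, and its \emph{deficiency} is $G_n(\beta)-H_\beta(\pi)$. Positive constants $c,C$ may change from line to line.

We use three standard tools \cite{BLM}.
\begin{itemize}
\item A function of $m$ independent variables that changes by at most $1$ with each of them exceeds its mean by $t$ with probability at most $e^{-2t^2/m}$ (bounded differences).
\item The same bound holds, in both directions, for the sum of $m$ samples without replacement from a population of zeros and ones (Hoeffding).
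\item If a finite centred family satisfies $\E e^{\lambda(Z_a-Z_{a'})}\le e^{\lambda^2\rho(a,a')^2/2}$ for a pseudometric $\rho$, then $\E\max_aZ_a\le C\int_0^\infty\sqrt{\log \mathsf N(r)}\,dr$. Here $\mathsf N(r)$ is the least number of sets of diameter at most $r$ covering the index set (Dudley).
\end{itemize}

\section{The two models and the results}\label{sec:model}

The environment is an array $\om_{i,j}\in\{0,1\}$, $1\le i,j\le n$, and a cell is a \emph{match} if $\om_{i,j}=1$.
\begin{itemize}
\item In the \emph{word model}, $\om_{i,j}=\mathbf 1\{X_i=Y_j\}$, where all letters are independent and uniform on an alphabet of size $k\ge2$. We put $p=1/k$.
\item In the \emph{independent model}, the $\om_{i,j}$ are i.i.d.\ Bernoulli$(p)$ with $0<p<1$.
\end{itemize}

Call $\beta>0$ a \emph{breakpoint} if two paths that are optimal at $\beta$ have different values of $z$. Then $R_n$ is one more than the number of breakpoints. Let $R_n(b)$ be the number of breakpoints larger than $b$.

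\begin{theorem}[Fixed alphabets]\label{thm:fixed}
Consider the word model with fixed $k$, or the independent model with fixed $p$. There are constants $c,C$ such that, for all large $n$ and all integers $b$ with $n^{1/3}\le b\le \sqrt n/(3\log n)$,
\begin{equation}\label{eq:tail}
c\,\frac n{b^2}\le \E R_n(b)\le C\,\frac n{b^2}.
\end{equation}
In particular $\E R_n\ge cn^{1/3}$. Moreover, for every $\e>0$,
\begin{equation}\label{eq:prob}
\limsup_{n\to\infty}\P\{R_n<\e n^{1/3}\}\le C\e^3 .
\end{equation}
\end{theorem}

\begin{theorem}[Large alphabets]\label{thm:large}
Fix $\e>0$. Consider the word model, or the independent model with $p=1/k$. There are constants $c=c(\e)$ and $C$ such that, whenever $\e n\le k\le n^2$,
\[
c\,\frac n{\sqrt k}\le \E R_n\le C\,\frac n{\sqrt k}.
\]
In particular $\E R_n$ is of order $\sqrt n$ when $k$ is of order $n$.
\end{theorem}

\begin{remark}\label{rem:open}
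For a fixed alphabet, Theorem \ref{thm:fixed} and \cite{GBN} place the exponent of $\E R_n$ between $1/3$ and $2/3$. The following is only a heuristic, and is not used below.

Two routes that compete over a length $\ell$ should differ by $\ell^{1/3}$ in score, as in the KPZ class, and by $\ell^{1/2}$ in their numbers of gaps. As $\beta$ crosses a unit interval there would then be about $(n/\ell)\ell^{1/6}$ exchanges at this scale. They occur at fractions with denominator of order $\ell^{1/2}$, and there are about $\ell$ such fractions. Equating the two counts gives $R_n\approx n^{6/11}$. This would be slightly larger than $\sqrt n$, and hard to distinguish from it in experiments.
\end{remark}

\section{Optimal paths for large penalties}\label{sec:prelim}

In this section and the next, $p$ is fixed and the penalty is an integer $b$ with
\begin{equation}\label{eq:range}
n^{3/10}\le b\le \sqrt n/\log n .
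\end{equation}
``With high probability'' means with probability $1-o(1)$, uniformly in such $b$. In the word model, conditionally on $Y$, the columns of $\om$ are independent and each entry is Bernoulli$(p)$. In the independent model, conditioning on $Y$ is to be ignored.

For a path between any two points, let $g(\pi)$ be its number of gap steps and put
\[
S(\pi)=\sum_{(i,j)\text{ used by }\pi}(\om_{i,j}-p),\qquad \widehat H(\pi)=S(\pi)-h\,g(\pi),\qquad h=\frac{b+p}2 .
\]
For paths from $(0,0)$ to $(n,n)$ we have $g=2z$ and $H_b=pn+\widehat H$.

\subsection{The number of gaps}

\begin{lemma}\label{lem:gaps}
Let $g^*$ be the largest number of gap steps of an optimal path. There is a constant $C_0\ge1$ such that $g^*\le C_0n/b^2$ with high probability. Moreover $\E g^*\le Cn/b^2$.
\end{lemma}

\begin{proof}
For $g\ge1$, let $M_g$ be the maximum of $S$ over paths from $(0,0)$ to $(n,n)$ with at most $g$ gap steps. Condition on $Y$. Let $\rho(\pi,\pi')^2$ be the number of columns in which $\pi$ and $\pi'$ do not use the same cells. Each such column contributes to $S(\pi)-S(\pi')$ an independent centred term in $[-1,1]$. So Dudley's bound applies.

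Cut $\{0,\dots,n\}$ into blocks of $m$ consecutive integers. For each gap step of a path record, in order, its type and the block containing the first coordinate of its endpoint. Two paths with the same record use the same cell in every column whose block is not recorded. Hence they satisfy $\rho^2\le gm$, and for $m=1$ they are equal. The number of records is at most $\exp\{Cg\log(2+n/(gm))\}$.

Taking $m=\max(1,\lfloor r^2/g\rfloor)$ gives $\log\mathsf N(r)\le Cg\log(2+n/r^2)$. Since the diameter is at most $\sqrt n$, we obtain $\E[M_g\mid Y]\le C_1\sqrt{gn}$. By bounded differences,
\[
\P\{M_g\ge(C_1+1)\sqrt{gn}\}\le e^{-2g},\qquad \P\{S(\pi_0)\le-\sqrt{gn}\}\le e^{-2g},
\]
where $\pi_0$ is the path without gaps.

If an optimal path has $g$ gap steps, then $bg/2\le M_g-S(\pi_0)$. With $C_0=4(C_1+2)^2$ and $g\ge C_0n/b^2$, this has probability at most $2e^{-2g}$. Both claims follow by summing over $g$, since $n/b^2\ge\log^2n$.
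\end{proof}

\subsection{Typical windows}
Set
\[
N=\lfloor b^2/(30C_0)\rfloor,\qquad J=\lfloor n/(3N)\rfloor\ge 8C_0n/b^2 .
\]
Divide the first $3NJ$ columns into $J$ \emph{windows} $W=\{w+1,\dots,w+3N\}$, with thirds $W^-,W^0,W^+$. The \emph{part of a path in $W$} runs from its last vertex with first coordinate $w$ to its first vertex with first coordinate $w+3N$. The path is \emph{straight in $W$ on diagonal $d$} if it uses $(i,i+d)$ for all $i\in W$.

Consider a pair $(W,d)$ for which these cells exist. Put
\[
T=\{i\in W^0:Y_{i+d}\ne Y_{i+d+1}\}
\]
in the word model, and $T=W^0$ in the independent model. For a constant $K$, call $(W,d)$ \emph{typical} if each of the following four sums is at most $K\sqrt N$ in absolute value:
\begin{equation}\label{eq:typ}
\sum_{i\in W^\pm}(\om_{i,i+d}-p),\qquad \sum_{i\in T}(\om_{i,i+d+1}-p),\qquad \sum_{i\in W^0}(\om_{i,i+d+1}-\om_{i,i+d}).
\end{equation}

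\begin{lemma}\label{lem:typ}
There is a $K$ such that, with high probability, every optimal path is straight on a typical diagonal in at least $J/2$ windows.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gaps}, we may restrict to paths with at most $J/8$ gap steps. Such a path is straight in all but at most $J/8$ windows. The diagonals on which it enters the successive windows form a sequence starting at $0$ with total variation at most $J$. There are at most $8^J$ such sequences.

Fix one of them and condition on $Y$. The corresponding pairs $(W,d)$ are atypical independently, each with probability at most $\eta=8e^{-K^2/2}$. So at least $J/4$ of them are atypical with probability at most $2^J\eta^{J/4}$. Choose $K$ so that $16\eta^{1/4}\le1/2$ and take a union bound.
\end{proof}

We fix this $K$ from now on.

\subsection{Two estimates for words}
The next two lemmas are needed only in the word model.

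\begin{lemma}\label{lem:steep}
Fix $A<\infty$. With high probability, every path with deficiency at most $Ab$ has at most $b^{3/4}$ gap steps in each window.
\end{lemma}

\begin{proof}
Extend the words to infinite i.i.d.\ sequences. Let $\widehat G(v,v')$ be the maximum of $\widehat H$ over paths from $v$ to $v'$, and put $m(v)=\E\widehat G(0,v)$. The function $m$ is superadditive, symmetric in its two coordinates, and nonnegative on the diagonal.

For $0<r\le t$, a path from $(0,r)$ to $(t+r,t)$ shares a vertex with any path from $(r,0)$ to $(t,t+r)$. Exchanging their final portions and taking expectations gives $m(t+r,t-r)\le m(t,t)$. Adding one gap step if needed for parity, we conclude that
\begin{equation}\label{eq:conc}
m(v)\le m(n,n)+h\qquad\text{for all }v\in\{0,\dots,n\}^2 .
\end{equation}

By bounded differences and union bounds, the following two statements hold with high probability.
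\begin{itemize}
\item $|\widehat G(v,v')-m(v'-v)|\le C\sqrt{n\log n}$ for all $v\le v'$ in $\{0,\dots,n\}^2$.
\item Every path with $D$ gap steps that crosses at most $b^2$ columns has $S\le Cb\sqrt{(D+1)\log n}$. Here we use that there are at most $(Cn)^{D+3}$ such paths.
\end{itemize}

Suppose that the part of $\pi$ in some window has $D$ gap steps. Bound the portions before and after the window by $\widehat G$. Superadditivity and \eqref{eq:conc} give
\[
\widehat H(\pi)\le \widehat G(0,(n,n))+h+C\sqrt{n\log n}+Cb\sqrt{(D+1)\log n}-hD .
\]
If the deficiency of $\pi$ is at most $Ab$, it follows that
\[
D\le C\big(A+\log n+\sqrt{n\log n}/b\big).
\]
By \eqref{eq:range} we have $\sqrt n/b\le b^{2/3}$, so $D\le b^{3/4}$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:forest}
With high probability, for all $d$, all $r\neq0$ and all intervals $I$ for which the indices are in range,
\[
\#\{i\in I:\ X_i\ne Y_{i+d},\ Y_{i+d+r}\ne Y_{i+d}\}\ge |I|/4-C\sqrt{|I|\log n}.
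\]
In particular $|T|\ge N/5$ for all pairs $(W,d)$.
\end{lemma}

\begin{proof}
The pairs of positions being compared are the edges of a forest. For uniform letters, the equality indicators along the edges of a forest are independent. The count is therefore binomial with parameters $|I|$ and $(1-1/k)^2\ge1/4$. Apply a union bound. For the last claim take $r=1$ and $I=W^0$.
\end{proof}

\section{Lower bound for fixed alphabets}\label{sec:fixed}

Let $\cN_b$ be the event that there is no breakpoint in $(b-2,b+2)$. Theorem \ref{thm:fixed} will follow from the next estimate.

\begin{proposition}\label{prop:main}
Uniformly for $b$ as in \eqref{eq:range},
\[
\P(\cN_b)\le C\,\frac{b^3}n\,\P(\cN_b^c)+o(1).
\]
\end{proposition}

On $\cN_b$ all optimal paths have the same value $z_0$ of $z$, and they remain optimal at the penalties $b\pm2$. Consequently
\begin{equation}\label{eq:stable}
\text{on }\cN_b,\text{ every path with deficiency less than $2$ has }z=z_0 .
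\end{equation}

\begin{definition}
Let $\gamma$ be straight in $W$ on diagonal $d$. A \emph{variant} of $\gamma$ in $W$ is a different path that agrees with $\gamma$ up to $(w,w+d)$ and from $(w+3N,w+3N+d)$ on. The pair $(W,d)$ is \emph{marked} if some optimal path is straight in $W$ on $d$ and has a variant in $W$ with deficiency less than $2$.
\end{definition}

A variant has a larger value of $z$. So by \eqref{eq:stable} no pair is marked on $\cN_b$.

\subsection{The modification}
To \emph{upgrade} a cell $(i,j)$ that is not a match means to set $\om_{i,j}=1$ in the independent model, and to replace $X_i$ by $Y_j$ in the word model. Only column $i$ is affected, so the score of every path changes by at most $1$. Put
\[
u=\lceil K\sqrt N\rceil+b+2\le(K+3)b,\qquad U=50u .
\]

Let $(W,d)$ be typical, with $|T|\ge N/5$. For $0\le j\le u$ define a random environment $\om^{(j)}$ as follows.
\begin{enumerate}
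\item In each of $W^-$ and $W^+$, upgrade $U$ uniformly chosen non-matching cells of diagonal $d$. These are the \emph{outer} upgrades.
\item List the non-matching cells $(i,i+d+1)$, $i\in T$, in uniformly random order, and upgrade the first $j$. These are the \emph{inner} upgrades.
\end{enumerate}
There are enough cells for large $n$, because $U\le C\sqrt N$. We write $H$ and $H^{(j)}$ for the scores at penalty $b$ in $\om$ and $\om^{(j)}$.

\begin{lemma}\label{lem:density}
Fix $Y$, $j$ and a pair $(W,d)$ with $|T|\ge N/5$. For every event $\cA$,
\[
\P\{(W,d)\text{ is typical in }\om,\ \om^{(j)}\in\cA\mid Y\}\le C\,\P(\cA\mid Y).
\]
\end{lemma}

\begin{proof}
The modification acts separately on the disjoint sets of columns $W^-$, $T$ and $W^+$. Consider one of them, of size $N'\in[N/5,N]$, in which $v\le U$ cells are upgraded. The modification carries the law of these columns, conditioned on $s$ matches on the relevant diagonal, to their law conditioned on $s+v$ matches.

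The density of the image is thus at most the ratio of the Binomial$(N',p)$ probabilities of $s$ and $s+v$, where $|s-pN'|\le K\sqrt N$. This ratio is a product of $v\le C\sqrt N$ factors of the form $1+O(N^{-1/2})$, so it is bounded.
\end{proof}

Let $\cG$ be the event that the conclusion of Lemma \ref{lem:typ} holds and, in the word model, also those of Lemmas \ref{lem:steep} and \ref{lem:forest}, with $A=2K+7$. Then $\P(\cG)=1-o(1)$.

For the next two lemmas, fix $\om\in\cG\cap\cN_b$ and an optimal path $\gamma$ that is straight in $W$ on a typical diagonal $d$. An outer upgrade raises the score of $\gamma$ by exactly $1$. Hence, for every path $\pi$,
\begin{equation}\label{eq:mono}
\text{an outer upgrade does not decrease }H(\gamma)-H(\pi).
\end{equation}

\begin{lemma}\label{lem:attract}
With probability at least $1/2$ over the choice of the outer upgrades, the following holds for all choices of inner upgrades and all $j\le u$. Every path with deficiency less than $2$ in $\om^{(j)}$ uses a cell of diagonal $d$ in $W^-$ and a cell of diagonal $d$ in $W^+$.
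\end{lemma}

\begin{proof}
We treat $W^-$; the case of $W^+$ is the same. Let $\pi$ use no cell of diagonal $d$ in $W^-$. It suffices to show that $H^{(j)}(\gamma)-H^{(j)}(\pi)\ge3$.

The inner upgrades lower this difference by at most $2u$. By \eqref{eq:mono} we may therefore assume that $\pi$ has deficiency at most $2u+3\le Ab$ in $\om$. Call a non-matching cell of diagonal $d$ in $W^-$ \emph{lost} for $\pi$ if upgrading it does not raise the score of $\pi$. If at least $U/10$ of the upgraded cells are lost, the difference is at least $U/10-2u=3u\ge3$.

In the independent model all these cells are lost, and we are done.

In the word model, $(i,i+d)$ is lost if $X_i\neq Y_{i+d}$ and $\pi$ uses a cell $(i,i+d+r)$ with $Y_{i+d+r}\ne Y_{i+d}$. By Lemma \ref{lem:steep}, the cells used by $\pi$ in $W^-$ form at most $b^{3/4}+1$ diagonal runs, which cover at least $N-b^{3/4}$ columns. By Lemma \ref{lem:forest} and the Cauchy--Schwarz inequality, the number of lost cells is at least
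\[
(N-b^{3/4})/4-C\sqrt{(b^{3/4}+1)N\log n}\ge N/5 .
\]
The $U$ upgraded cells are sampled without replacement from at most $N$ cells. So fewer than $U/10$ of them are lost with probability at most $e^{-U/50}\le e^{-b}$. There are at most $(Cn)^{b^{3/4}+1}=e^{o(b)}$ possibilities for the cells used by $\pi$ in $W^-$. A union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:unique}
On the event in Lemma \ref{lem:attract}, there is a $j<u$ such that $(W,d)$ is the only marked pair in $\om^{(j)}$.
\end{lemma}

\begin{proof}
\emph{Choice of $j$.} Let $D_j$ be the maximum of $H^{(j)}(\pi)-H^{(j)}(\gamma)$ over the variants $\pi$ of $\gamma$ in $W$. Then $D_0\le0$ by \eqref{eq:mono}, and $|D_{j+1}-D_j|\le2$.

Consider the variant that takes an $e_2$ step just before $W^0$, crosses $W^0$ on diagonal $d+1$, and returns by an $e_1$ step. Its advantage over $\gamma$ is at least the last sum in \eqref{eq:typ} minus $b+1$. Each inner upgrade raises that sum by at least $1$; in the word model this is the purpose of $T$. Hence
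\[
D_u\ge-K\sqrt N+u-b-1>0 .
\]
So there is a $j<u$ with $-2<D_j\le0$. Fix such a $j$.

\emph{Straightening.} Let $\pi$ have deficiency less than $2$ in $\om^{(j)}$. By Lemma \ref{lem:attract} it passes through the endpoint $v$ of a step of $\gamma$ in $W^-$, and through the starting point $v'$ of a step of $\gamma$ in $W^+$. Exchange the portions of $\pi$ and $\gamma$ between $v$ and $v'$. This turns $\pi$ into a path $\tilde\pi$, and $\gamma$ into a path $\tilde\gamma$ that is either $\gamma$ or a variant of it. Since $D_j\le0$,
\[
H^{(j)}(\pi)-H^{(j)}(\tilde\pi)=H^{(j)}(\tilde\gamma)-H^{(j)}(\gamma)\le0 .
\]
The paths $\tilde\pi$ and $\gamma$ use the same cells in $W^0$, so inner upgrades affect them equally. With \eqref{eq:mono} this gives
\begin{equation}\label{eq:straight}
H^{(j)}(\gamma)-H^{(j)}(\pi)\ge H^{(j)}(\gamma)-H^{(j)}(\tilde\pi)\ge H(\gamma)-H(\tilde\pi)\ge0 .
\end{equation}
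Taking $\pi$ optimal shows that $\gamma$ is optimal in $\om^{(j)}$. As $D_j>-2$, the pair $(W,d)$ is marked.

\emph{Uniqueness.} By \eqref{eq:straight}, $\tilde\pi$ has deficiency less than $2$ in $\om$. So $z(\tilde\pi)=z_0$ by \eqref{eq:stable}.

Suppose that a pair $(W',d')$ with $W'\ne W$ is marked in $\om^{(j)}$. The two paths that mark it have deficiency less than $2$ and different values of $z$, and they agree inside $W$. Straighten both between the same points $v,v'$. The resulting paths still have different values of $z$, which is a contradiction.

Finally, $(W,d')$ is not marked for $d'\neq d$, because every optimal path uses diagonal $d$ in $W^-$.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\cM_{W,d}$ be the event that $(W,d)$ is the only marked pair. These events are disjoint and contained in $\cN_b^c$.

For $\om\in\cG\cap\cN_b$, Lemma \ref{lem:typ} provides at least $J/2$ pairs to which Lemmas \ref{lem:attract} and \ref{lem:unique} apply. Below, the sums run over the pairs with $|T|\ge N/5$, a condition that depends only on $Y$. By Lemma \ref{lem:density},
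\begin{align*}
\frac J4\,\P(\cG\cap\cN_b\mid Y)&\le\sum_{W,d}\ \sum_{j<u}\P\{(W,d)\text{ is typical in }\om,\ \om^{(j)}\in\cM_{W,d}\mid Y\}\\
&\le Cu\sum_{W,d}\P(\cM_{W,d}\mid Y)\le Cu\,\P(\cN_b^c\mid Y).
\end{align*}
Average over $Y$ and use $u/J\le Cb^3/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
The optimal value of $z$ drops by at least one at each breakpoint. Hence $R_n(b)\le g^*$, and the upper bound in \eqref{eq:tail} follows from Lemma \ref{lem:gaps}.

For integers $b'\in[b+2,2b]$ we have $b'^3\ge n$, so Proposition \ref{prop:main} gives $\P(\cN_{b'}^c)\ge cn/b^3$. The intervals $(b'-2,b'+2)$ with $b'$ a multiple of $4$ are disjoint, and there are at least $b/5$ of them. This proves the lower bound in \eqref{eq:tail}.

For \eqref{eq:prob}, take the multiples $b'$ of $4$ in $[10\e n^{1/3},20\e n^{1/3}]$. For large $n$ there are at least $2\e n^{1/3}$ of them, and each satisfies $\P(\cN_{b'})\le C\e^3+o(1)$. If $R_n<\e n^{1/3}$, then at least half of the events $\cN_{b'}$ occur. Markov's inequality gives the claim.
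\end{proof}

\section{Large alphabets}\label{sec:large}

In this section $p=1/k$ and $\e n\le k\le n^2$. Put $s=\sqrt k$ and $L=G_n(0)$. Constants may depend on $\e$, except in the upper bound.

\subsection{Upper bound}
Counting increasing sequences of cells gives
\begin{equation}\label{eq:first}
\P\{L\ge m\}\le\binom nm^2k^{-m}\le\Big(\frac{en}{ms}\Big)^{2m}.
\end{equation}
Hence $\E L\le Cn/s$. At a breakpoint the optimal values of both $z$ and $x$ decrease strictly. So $R_n\le 1+L$, and the upper bound in Theorem \ref{thm:large} follows.

Since $R_n\ge1$, for the lower bound we may assume that $n/s$ exceeds a large constant depending on $\e$. Then $n$ and $k$ are large as well. We will prove the following.

\begin{proposition}\label{prop:large}
For every integer $q\in[s/1200,s/600]$,
\[
\P\{1/q\text{ is a breakpoint}\}\ge c\min(1,n/k).
\]
\end{proposition}

Summing over $q$ gives $\E R_n\ge cs\min(1,n/k)$. Because $k\ge\e n$, this is at least $c'n/s$, which completes Theorem \ref{thm:large}. From now on the penalty is $\beta=1/q$, and $t=\lfloor q/20\rfloor$.

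\subsection{Inserting matches}
In the word model let $F$ be the number of letters that occur in neither word. We have
\[
\E F=k(1-1/k)^{2n}\ge2\kappa k,\qquad \kappa=e^{-4/\e}/2 .
\]
By bounded differences, $\P\{F<\kappa k\}\le e^{-\kappa^2k^2/n}$. In the independent model, conditions on $F$ are to be ignored. By \eqref{eq:first}, the event
\[
\cG=\{L\le3n/s,\ F\ge\kappa k\}
\]
has probability at least $1/2$.

Let $\cC$ be a set of $m\le4$ non-matching cells in distinct rows and columns. To \emph{insert} $\cC$ in the independent model, set its entries to $1$. In the word model, for each $(i,j)\in\cC$, replace $X_i$ and $Y_j$ by a common letter that occurs in neither word, using different letters for different cells. In both models the new matches are exactly the cells of $\cC$. All matches outside the rows and columns of $\cC$ are kept.

Let $\cA$ be an event on which the cells of $\cC$ are not matches and $F\ge\kappa k/2+4$. Let $\cA^\cC$ be the set of all outcomes of inserting $\cC$ into an element of $\cA$. Then
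\begin{equation}\label{eq:insert}
\P(\cA^\cC)\ge\Big(\frac\kappa{2k}\Big)^m\,\P(\cA).
\end{equation}
Indeed, in the word model each pair of words has at least $(\kappa k/2)^m$ outcomes, and each outcome has at most $k^{2m}$ preimages. In the independent model the ratio of the two probabilities is $(p/(1-p))^m$.

Write $\delta_A$ for the diagonal of a cell $A$. If $B$ is strictly above and to the right of $A$, the least number of $e_1$ steps needed to go from $A$ to $B$ is $(\delta_A-\delta_B)_+$.

\subsection{Safe pairs}
Let $A,B$ be cells such that $|\delta_A-\delta_B|\le t$ and the column of $B$ is at least $7q$ to the right of the column $i_A$ of $A$. Their \emph{detour cells} are the $q$ cells on diagonal $\max(\delta_A,\delta_B)+q$ whose columns lie in $(i_A+q,i_A+2q]$. These cells lie strictly between $A$ and $B$ in both coordinates. Going from $A$ to $B$ through a detour cell requires exactly $q$ more $e_1$ steps than going directly, and so costs exactly $1$.

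\begin{definition}
Such a pair $(A,B)$ is \emph{safe} if the following hold.
\begin{enumerate}
\item $A$ and $B$ are matches, and every optimal path uses both.
\item There is no match strictly between $A$ and $B$ in both coordinates.
\item Every path that uses a detour cell but misses $A$ or $B$ has deficiency larger than $1$.
\end{enumerate}
\end{definition}

Let $Z$ be the number of safe pairs. A safe pair consists of consecutive matches of every optimal path. So $Z\le L$, and distinct safe pairs have distinct detour cells. Put
\[
\cG'=\{L\le3n/s+4,\ F\ge\kappa k-4\}.
\]

\begin{lemma}\label{lem:safe}
$\E[Z;\cG']\ge cn/s$.
\end{lemma}

\begin{proof}
\emph{Empty squares.} For each $\om\in\cG$ choose an optimal path $\gamma$, and let $M$ be its score. Since $M\ge0$, we have $z(\gamma)\le qx(\gamma)\le n/200$. By reordering steps, we may assume that the gap steps come first in each of the portions into which the matches divide $\gamma$.

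The non-matching diagonal steps of $\gamma$ then number at least $n/2$ and form at most $4n/s$ runs. From these runs cut at least $n/(40q)-4n/s$ disjoint stretches of $20q$ steps. Each stretch is the diagonal of a square of cells, and these squares increase in both coordinates. Hence at most $L\le3n/s$ of them contain a match. Since $q\le s/600$, at least $n/(80q)$ squares contain no match.

\emph{Four guards.} Take such a square, with lower left corner $o$. Choose four cells $A',A,B,B'$, called \emph{guards}, of the form $o+(a,a+\delta)$. Each guard has its own $\delta\in\{0,\dots,t\}$, and $a$ lies respectively in
\[
[q,2q),\qquad[4q,5q),\qquad[12q,13q),\qquad[15q,16q).
\]
Over all empty squares there are at least $(n/(80q))(qt)^4$ choices. Insert the chosen guards. The new environment belongs to $\cG'$, and we claim that $(A,B)$ is safe in it.

No match of $\gamma$ lies in a row or column of the square. Rerouting $\gamma$ through the four guards adds at most $4t\le q/5$ steps $e_1$. So the new optimal score is at least $M+3.8$. A path using $m$ guards has score at most $M+m$. Thus optimal paths use all four guards, and a path using at most two has deficiency larger than $1$. This gives (1), and (2) is clear.

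For (3) it remains to consider a path that uses a detour cell and exactly three guards, missing $A$ or $B$. Between the two guards adjacent to the missed one, it stays in the square, uses no match, and takes at least $q-t$ steps $e_1$. Replace this portion by a route through the missed guard with at most $2t$ such steps. The score increases by at least $1+(q-3t)/q>1$. This proves the claim.

\emph{Counting.} In the new environment, $A'$ is the match preceding $A$ and $B'$ is the match following $B$ on every optimal path. So a given environment arises from at most $Z$ quadruples of guards.

For a quadruple $\cC$, let $\cA_\cC$ be the set of $\om\in\cG$ for which $\cC$ is one of the choices above. By \eqref{eq:insert},
\[
\E[Z;\cG']\ge\sum_\cC\P\big((\cA_\cC)^\cC\big)\ge\Big(\frac\kappa{2k}\Big)^4\,\frac n{80q}\,(qt)^4\,\P(\cG)\ge c\,\frac ns .\qedhere
\]
\end{proof}

\subsection{Lower bound}

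\begin{proof}[Proof of Proposition \ref{prop:large}]
Let $\cN$ be the event that $1/q$ is not a breakpoint, and put $\theta=\P(\cN^c)$. Take $\om\in\cG'\cap\cN$, with optimal score $M$. All optimal paths have the same value $z_0$ of $z$. Let $D$ be a detour cell of a safe pair $(A,B)$, and insert $D$.

The old optimal paths have no match in the row or column of $D$, so their score is still $M$. A path that does not use $D$ gains nothing. By condition (3), a path that uses $D$ but misses $A$ or $B$ has score less than $M$.

Now consider a path that uses $A$, $D$ and $B$. Between $A$ and $B$ it collects one match and pays at least $1$ more than the direct route. Its score is therefore at most $M$. Equality holds exactly when the path is obtained from an old optimal path by a shortest detour through $D$, and then $z=z_0+q$.

So in the new environment the optimal paths have $z=z_0$ or $z=z_0+q$, and both values occur. Thus $1/q$ is a breakpoint. Moreover $D$ can be recovered: it is the only match that is used by some optimal path but by no optimal path with the smallest value of $z$.

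Let $\cA_D$ be the event that $\cG'\cap\cN$ occurs and $D$ is a detour cell of a safe pair. We have shown that the events $(\cA_D)^{\{D\}}$ are disjoint subsets of $\cN^c$. Use \eqref{eq:insert}, Lemma \ref{lem:safe}, and the bound $Z\le4n/s$ on $\cG'$. This gives
\[
\theta\ge\frac\kappa{2k}\sum_D\P(\cA_D)=\frac{\kappa q}{2k}\,\E[Z;\cG'\cap\cN]\ge\frac{\kappa q}{2k}\cdot\frac ns\,(c-4\theta).
\]
Either $\theta\ge c/8$, or the right-hand side is at least $c'n/k$. In both cases the proposition follows.
\end{proof}

\end{document}
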